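\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*,itemsep=2pt}

\newcommand{\PP}{\mathbb P}
\newcommand{\Coll}{\operatorname{Coll}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\below}{\mathbin{\downarrow}}
\newcommand{\concat}{\mathbin{{}^\frown}}
\newcommand{\hc}{\mathrm{hc}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\FCN}{\mathsf{FCN}}
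\newcommand{\SFCN}{\mathsf{SFCN}}

\title[Common neighborhoods from weak compactness]
{Common neighborhoods and two-edge paths from a weakly compact cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E02. Secondary 03E35, 03E55, 05C63}
\keywords{Highly connected Ramsey relations, common neighborhoods,
weakly compact cardinals, L\'evy collapse}

\begin{document}
\begin{abstract}
We obtain the optimal path length in the highly connected Ramsey
relation from the optimal large cardinal. Let $\kappa$ be weakly compact.
Then $\Coll(\omega_1,{<}\kappa)\times\Add(\omega_1,\kappa^+)$ forces
that for each $c:[\omega_2]^2\to\omega$ there are a color $i$ and a set
$X$ of size $\aleph_2$ in which every countable subset has $\aleph_2$
common neighbors in color $i$. It follows that
$\omega_2\to_{\hc,<3}(\omega_2)^2_\omega$ is equiconsistent with a weakly
compact cardinal. The collapse alone forces
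$\omega_2\to_{\hc,<4}(\omega_2)^2_\omega$.
Both results improve the ${<}5$-edge theorem of Xiang Li, and they
determine two of the three consistency strengths asked for in that work.
The same arguments apply at the successor of any uncountable regular
cardinal.
\end{abstract}
\maketitle

\section{The results}\label{sec:results}

Throughout, $\nu<\kappa$ are uncountable regular cardinals.
For a condition $q$ in a poset $Q$, let $Q\below q=\{q'\in Q:q'\leq q\}$.
We call $Q$ \emph{${<}\nu$-closed} if each decreasing sequence of length
less than $\nu$ has a lower bound. The forcing $\Add(\nu,I)$ consists of
the partial functions from $I\times\nu$ to $\nu$ of size less than $\nu$.

The relation $\kappa\to_{\hc}(\kappa)^2_\lambda$ is due to
Bergfalk--Hru\v{s}\'ak--Shelah \cite[Definition~3]{BHS}. Given
$c:[\kappa]^2\to\lambda$, it asks for $X\in[\kappa]^\kappa$ and
$i<\lambda$ such that the color-$i$ graph on $X\setminus Z$ is connected
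whenever $|Z|<\kappa$. The \emph{${<}m$-edge relation}
$\kappa\to_{\hc,<m}(\kappa)^2_\lambda$ of Hru\v{s}\'ak--Shelah--Zhang
asks in addition for connecting paths with fewer than $m$ edges
\cite[Definition~1.3]{HSZ}. For a proper ideal
$\mathcal J\supseteq[\kappa]^{<\kappa}$ on $\kappa$, the relation
$\kappa\to_{\mathcal J\text{-hc},<m}(\kappa)^2_\lambda$ lets $Z$ range over
$\mathcal J_X=\{e_X[A]:A\in\mathcal J\}$, where $e_X$ enumerates $X$ in
increasing order \cite[Problem~8.6]{HSZ}.

We follow the notation of Li \cite{Li} for neighborhoods. Given
$c:[\kappa]^2\to\lambda$, a color $i$, and sets $X,F\subseteq\kappa$, put
\[
 N_i(x)=\{y<\kappa:y\ne x,\ c(x,y)=i\},\qquad
 \Gamma_i^X(F)=X\cap\bigcap_{x\in F}N_i(x).
\]
We are interested in sets $X\subseteq\kappa$ and colors $i$ such that
\begin{equation}\label{eq:cn}
 \forall F\in[X]^{<\nu}\quad |\Gamma_i^X(F)|=\kappa.
\end{equation}
The case $F=\varnothing$ says that $|X|=\kappa$. Li's \emph{finite
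common-neighborhood property} $\FCN_\lambda(\kappa)$ asserts that each
$\lambda$-coloring has $X,i$ satisfying \eqref{eq:cn} for finite $F$.
The property $\SFCN_\lambda(\kappa)$ requires these sets
$\Gamma_i^X(F)$ to be stationary.

\begin{theorem}\label{thm:main}
Let $\kappa$ be weakly compact, let $\nu<\kappa$ be uncountable regular,
and let $\theta>\kappa$ be a cardinal. Then
$\Coll(\nu,{<}\kappa)\times\Add(\nu,\theta)$ forces that $\kappa=\nu^+$
and that the following hold for every $\lambda<\nu$.
\begin{enumerate}
\item Every $c:[\kappa]^2\to\lambda$ has a set $X$ and a color $i$
satisfying \eqref{eq:cn}.
\item $\kappa\to_{\mathcal J\text{-\textup{hc}},<3}(\kappa)^2_\lambda$ for
every proper $\kappa$-complete ideal
$\mathcal J\supseteq[\kappa]^{<\kappa}$ on $\kappa$.
\end{enumerate}
In particular, $\FCN_\lambda(\kappa)$ and
$\kappa\to_{\hc,<3}(\kappa)^2_\lambda$ hold in the extension.
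\end{theorem}

The best earlier result from a weakly compact cardinal is the
${<}5$-edge relation at $\nu^+$ \cite[Theorem~1.1]{Li}.
The ${<}4$-edge relation at $\omega_2$ was first obtained from an ideal
that exists after a measurable cardinal is collapsed
\cite[Theorem~5.1 and Section~6]{HSZ}. Li obtained the ${<}3$-edge
relation and $\SFCN_\omega(\nu^+)$ from a
$T^{\kappa^+}_{\omega_1}$-Ramsey cardinal \cite[Theorem~1.2]{Li}.
Such a cardinal is Ramsey, so that hypothesis is incompatible with $V=L$.

The bounds in Theorem~\ref{thm:main} cannot be improved.
The ${<}2$-edge relation would give a homogeneous set of size $\nu^+$.
So would \eqref{eq:cn} for sets $F$ of size $\nu$, by recursion.
Both contradict $\nu^+\nrightarrow(\nu^+)^2_2$.
With $\nu$ colors, even $\nu^+\to_{\hc}(\nu^+)^2_\nu$ fails
\cite[Proposition~8]{BHS}. The large cardinal is also necessary.

\begin{corollary}\label{cor:equiconsistency}
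Each of the following is equiconsistent over $\ZFC$ with the existence
of a weakly compact cardinal.
\begin{enumerate}
\item $\omega_2\to_{\hc,<4}(\omega_2)^2_\omega$.
\item $\omega_2\to_{\hc,<3}(\omega_2)^2_\omega$.
\item $\FCN_\omega(\omega_2)$.
\item Every $c:[\omega_2]^2\to\omega$ has $X,i$ such that
$|\Gamma_i^X(F)|=\aleph_2$ for all countable $F\subseteq X$.
\end{enumerate}
\end{corollary}

Li asked for the exact consistency strengths of (1), (2) and
$\SFCN_\omega(\omega_2)$ \cite[Question~9.1]{Li}.
Corollary~\ref{cor:equiconsistency} settles the first two.

Our second theorem concerns the collapse without the Cohen factor.
Define the set of \emph{hubs} of $F$ in $X$ by
\[
 H_i^X(F)=\{z\in X:\Gamma_i^X(\{y,z\})\text{ is stationary for all }y\in F\}.
\]
The conclusion of \cite[Theorem~1.1]{Li} is that some $X,i$ satisfy
\begin{equation}\label{eq:hubs}
 \forall F\in[X]^{<\kappa}\quad H_i^X(F)\text{ is stationary}.
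\end{equation}
We show that hubs can also be found among the neighbors of any given
vertex:
\begin{equation}\label{eq:adjacent-hubs}
 \forall x\in X\ \ \forall F\in[X]^{\leq\omega}\quad
 N_i(x)\cap H_i^X(F)\text{ is stationary}.
\end{equation}

\begin{theorem}\label{thm:collapse}
Let $\kappa$ be weakly compact and let $\nu<\kappa$ be uncountable
regular. In the extension by $\Coll(\nu,{<}\kappa)$, let $\lambda$ be an
infinite cardinal with $2^{<\lambda}<\nu$. Then every
$c:[\kappa]^2\to\lambda$ has $X,i$ satisfying both \eqref{eq:hubs} and
\eqref{eq:adjacent-hubs}. Consequently,
$\kappa\to_{NS_\kappa\text{-\textup{hc}},<4}(\kappa)^2_\lambda$.
\end{theorem}

Here $NS_\kappa$ is the nonstationary ideal. The condition
$2^{<\lambda}<\nu$ always holds for $\lambda=\omega$, and it holds for all
infinite $\lambda<\nu$ under $\mathsf{GCH}$.

We do not know whether the Cohen factor can be removed from
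Theorem~\ref{thm:main}, or whether the neighborhoods in that theorem
can be made stationary. In particular, the strength of
$\SFCN_\omega(\omega_2)$ remains open. See Section~\ref{sec:questions}.

The proofs build on two earlier arguments. One is the construction of
frequent sequences in \cite[Section~5]{HSZ}, which Li turned into a
construction of common neighbors \cite[Section~4]{Li}. It uses an ideal
that measures certain exceptional sets defined from the ideal itself.
This is the role of the Ramsey-like hypothesis in
\cite[Section~5]{Li}. The other is Li's tree argument
\cite[Lemma~2.4]{Li}, which avoids the exceptional sets for one fixed
stationary set. The new step is Lemma~\ref{lem:anchors}, which treats a
whole cone of stationary sets at once. Different sets in the cone may
need different conditions, but $\nu$ conditions suffice for all of them.
A Cohen function on $\nu$ can then choose among these conditions.

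\section{Neighborhood systems and anchors}\label{sec:anchors}

In this section, assume that $\kappa=\nu^+$ and $\nu^{<\nu}=\nu$.
Then $\kappa^{<\nu}=\kappa$. Fix a nonzero ordinal $\lambda<\nu$ and a
coloring $c:[\kappa]^2\to\lambda$.

\subsection{Paths after deletions}

\begin{proposition}\label{prop:two-edges}
Suppose $X,i$ satisfy \eqref{eq:cn}, and let
$\mathcal J\supseteq[\kappa]^{<\kappa}$ be a proper $\kappa$-complete
ideal on $\kappa$. There is $Y\in[X]^\kappa$ such that
$\Gamma_i^Y(F)\notin\mathcal J_Y$ for all $F\in[Y]^{<\nu}$.
This set witnesses
$\kappa\to_{\mathcal J\text{-\textup{hc}},<3}(\kappa)^2_\lambda$ for $c$.
\end{proposition}
\begin{proof}
Since $\kappa$ is a successor, an Ulam matrix gives $\kappa$ pairwise
disjoint $\mathcal J$-positive sets. Index them as $T_a$ for
$a\in[\kappa]^{<\nu}$. After removing a bounded part of $T_a$, we have
$a\subseteq\alpha$ for all $\alpha\in T_a$.
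Use \eqref{eq:cn} to choose an increasing sequence
$\langle y_\alpha:\alpha<\kappa\rangle$ in $X$ such that
$y_\alpha\in\Gamma_i^X(\{y_\beta:\beta\in a\})$ whenever $\alpha\in T_a$.
Let $Y$ be its range. Then $e_Y[T_a]\subseteq\Gamma_i^Y(e_Y[a])$ for
every $a$, which proves the first assertion. If $Z\in\mathcal J_Y$, any
two points of $Y$ therefore have a common neighbor in $Y\setminus Z$.
\end{proof}

\begin{proposition}\label{prop:three-edges}
If $X,i$ satisfy \eqref{eq:hubs} and \eqref{eq:adjacent-hubs}, then $X$
witnesses
$\kappa\to_{NS_\kappa\text{-\textup{hc}},<4}(\kappa)^2_\lambda$ for $c$.
\end{proposition}
\begin{proof}
The set $X=H_i^X(\varnothing)$ is stationary. As in
\cite[Proposition~2.1]{Li}, every member of $(NS_\kappa)_X$ is
nonstationary. Indeed, if $C$ is the club of ordinals closed under $e_X$,
then $e_X(\alpha)\in C$ implies $e_X(\alpha)=\alpha$. Hence
$e_X[A]\cap C\subseteq A$ for all $A\subseteq\kappa$.

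Fix a nonstationary $Z$ and distinct $x,y\in X\setminus Z$.
Choose $z\in N_i(x)\cap H_i^X(\{y\})$ outside $Z\cup\{y\}$.
Then choose $u\in\Gamma_i^X(\{y,z\})$ outside $Z\cup\{x\}$.
The path $x-z-u-y$ lies in $X\setminus Z$ and has color $i$.
\end{proof}

\subsection{Neighborhood systems}

The following is a variant of the hypothesis on stationary patterns in
\cite[Section~2.2]{Li}.

\begin{definition}\label{def:system}
A \emph{neighborhood system} for $c$ is a nonempty ${<}\nu$-closed poset
$Q$, together with stationary sets $A_q\subseteq\kappa$ for $q\in Q$,
such that the following hold.
\begin{enumerate}
\item If $q'\leq q$, then $A_{q'}\subseteq A_q$.
\item For all $q\in Q$ and $x<\kappa$, there are $q'\leq q$ and
$i<\lambda$ with $A_{q'}\subseteq N_i(x)$.
\end{enumerate}
\end{definition}

Fix such a system for the rest of the section. For $q\in Q$ and
$i<\lambda$, let
\[
 U_i(q)=\{x<\kappa:(\exists q'\leq q)\ A_{q'}\subseteq N_i(x)\}.
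\]
If $q'\leq q$, then $U_i(q')\subseteq U_i(q)$. Clause (2) says that
\begin{equation}\label{eq:cover}
 \bigcup_{i<\lambda}U_i(q)=\kappa\qquad(q\in Q).
\end{equation}

\begin{definition}\label{def:anchor}
Let $b,r\in Q$, let $i<\lambda$, and let $\tau$ be a cardinal.
We call $r$ an \emph{$(i,\tau)$-anchor for $b$} if
\[
 A_b\cap\bigcap_{q\in D}U_i(q)\text{ is stationary}
 \qquad(D\subseteq Q\below r,\ |D|\leq\tau).
\]
\end{definition}

The two conditions have different roles. We will choose a new vertex
from $A_b$, which gives it prescribed neighbors among the old vertices.
The anchor $r$ lets us keep color $i$ available for the new vertex below
$\tau$ many extensions of $r$. The anchor property persists when $r$ is
strengthened or $b$ is weakened.

\subsection{Small sets of anchors}

Fix nonzero cardinals $\tau_j\leq\nu$ for $j<\lambda$. For $i\leq\lambda$,
let $T_i$ be the set of sequences $s$ of length $i$ with $s(j)<\tau_j$
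for all $j<i$. Since $\nu^{<\nu}=\nu$, we have $|T_i|\leq\nu$.

Call $q\in Q$ \emph{$i$-good} if there are $b\leq q$ and
$L\subseteq Q\below q$ such that $|L|\leq|T_i|$ and
\begin{equation}\label{eq:good}
 \text{every }b'\leq b\text{ has an $(i,\tau_i)$-anchor in }L.
\end{equation}

\begin{lemma}\label{lem:anchors}
Every $q\in Q$ is $i$-good for some $i<\lambda$.
\end{lemma}
\begin{proof}
Suppose $q$ is a counterexample. By recursion on $i\leq\lambda$, we
choose conditions $b_i$, and $r_s$ for $s\in T_i$. The sequence of the
$b_i$ will be decreasing, and $s\subseteq t$ will imply $r_t\leq r_s$.
Let $b_0=r_\varnothing=q$. At a nonzero limit $i\leq\lambda$, let $b_i$
be a lower bound of the earlier $b_j$. For each $s\in T_i$, let $r_s$ be
a lower bound of $\langle r_{s\res j}:j<i\rangle$.

Suppose $i<\lambda$ and stage $i$ is complete. The set
$L=\{r_s:s\in T_i\}$ lies below $q$ and has size at most $|T_i|$.
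Since $q$ is not $i$-good, some $b_{i+1}\leq b_i$ has no
$(i,\tau_i)$-anchor in $L$. This single condition serves for the whole
level. For each $s\in T_i$, we can therefore choose
$r_{s\concat\xi}\leq r_s$ for $\xi<\tau_i$, with repetitions allowed, so
that
\[
 Z_s=A_{b_{i+1}}\cap\bigcap_{\xi<\tau_i}U_i(r_{s\concat\xi})
\]
is nonstationary. This completes the recursion.

There are at most $\nu$ sets $Z_s$, so their union is nonstationary.
Choose $x\in A_{b_\lambda}$ outside this union. For $i<\lambda$ and
$s\in T_i$, we have $x\in A_{b_{i+1}}\setminus Z_s$. Hence
$x\notin U_i(r_{s\concat\xi})$ for some $\xi<\tau_i$. By recursion, we
obtain $t\in T_\lambda$ with $x\notin U_i(r_{t\res(i+1)})$ for every
$i<\lambda$. Then $x\notin U_i(r_t)$ for every $i<\lambda$, which
contradicts \eqref{eq:cover}.
\end{proof}

\begin{lemma}\label{lem:one-color}
For every $q_*\in Q$, there are $q_0\leq q_*$ and $i<\lambda$ such that
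every $q\leq q_0$ is $i$-good.
\end{lemma}
\begin{proof}
If $q'\leq q$ and $q'$ is $i$-good, then $q$ is $i$-good with the same
witnesses. Thus the conditions that are not $i$-good form a downward
closed set. If the lemma fails, each of these sets is dense below $q_*$.
There are fewer than $\nu$ of them, so by closure some condition belongs
to them all. This contradicts Lemma~\ref{lem:anchors}.
\end{proof}

\section{The collapse and neighborhood systems}\label{sec:collapse}

Let $\kappa$ be weakly compact and let $\PP=\Coll(\nu,{<}\kappa)$.
Its conditions are the functions $p$ with
$\dom(p)\subseteq[\nu,\kappa)\times\nu$, $|p|<\nu$, and
$p(\alpha,\xi)<\alpha$ throughout the domain. Recall that
$\PP\subseteq V_\kappa$ is ${<}\nu$-closed and $\kappa$-c.c., and that it
forces $\kappa=\nu^+$ and $\nu^{<\nu}=\nu$.

We use the following form of weak compactness
\cite[Theorem~16.1]{Cummings}. Suppose $M$ is transitive, $|M|=\kappa$,
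$\kappa\in M$ and ${}^{<\kappa}M\subseteq M$. Then there is an elementary
embedding $j:M\to N$ with critical point $\kappa$, where $N$ is
transitive and ${}^{<\kappa}N\subseteq N$.

The next lemma is essentially \cite[Lemma~3.5]{Li}. We include a direct
proof, since we need patterns of every size below $\nu$.

\begin{lemma}\label{lem:system}
Let $G\subseteq\PP$ be generic over $V$ and let $\lambda<\nu$. In $V[G]$,
every $c:[\kappa]^2\to\lambda$ has a neighborhood system.
\end{lemma}
\begin{proof}
A \emph{pattern} is a partial function $t$ from $\kappa$ to $\lambda$ of
size less than $\nu$. All patterns of $V[G]$ lie in $V_\kappa$, and there
are at most $\kappa$ of them. Let
\[
 R(t)=\bigcap_{x\in\dom(t)}N_{t(x)}(x),
\]
with $R(\varnothing)=\kappa$. A diagonal intersection gives a club $C$
such that $R(t)\cap C$ is bounded whenever $R(t)$ is nonstationary.
By the $\kappa$-c.c., we may shrink $C$ so that $C\in V$.

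Choose a name $\dot c$ for $c$ that is forced by every condition to be a
function from $[\kappa]^2$ to $\lambda$. In $V$, define
\[
 Z=\{(p,x,y,i):p\in\PP,\ x<y<\kappa,\ i<\lambda,\
                    p\Vdash\dot c(x,y)=i\}.
\]
Take a transitive $M\prec H(\kappa^+)$ of size $\kappa$ that is closed
under ${<}\kappa$-sequences and contains $\kappa,\PP,C,Z$.
Let $j:M\to N$ be as above. Then $j$ fixes $V_\kappa$ pointwise and
$\kappa\in j(C)$. Let $S$ be the set of $r\in j(\PP)$ with
$\dom(r)\subseteq[\kappa,j(\kappa))\times\nu$. The members of $j(\PP)$
are exactly the unions $p\cup r$ with $p\in\PP$ and $r\in S$.
By elementarity, $j(Z)$ is closed under strengthening the first
coordinate. Moreover, for each $x<\kappa$, the conditions $u\in j(\PP)$
with $(u,x,\kappa,i)\in j(Z)$ for some $i<\lambda$ are dense in $j(\PP)$.

In $V[G]$, let $Q$ consist of the pairs $(r,t)$ such that $r\in S$, $t$
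is a pattern, and some $p\in G$ satisfies
\begin{equation}\label{eq:witness}
 (p\cup r,x,\kappa,t(x))\in j(Z)\qquad(x\in\dom(t)).
\end{equation}
Order $Q$ by reverse inclusion in both coordinates, and let
$A_{(r,t)}=R(t)$. Then $(\varnothing,\varnothing)\in Q$ and
Definition~\ref{def:system}(1) holds.

For closure, take a decreasing sequence
$\langle(r_\xi,t_\xi):\xi<\delta\rangle$ with $\delta<\nu$, and choose
witnesses $p_\xi\in G$. These sequences belong to $V$. Therefore
$\bigcup_\xi p_\xi\in G$, and $\bigcup_\xi r_\xi\in S$ by the closure of
$N$. The first union witnesses that
$(\bigcup_\xi r_\xi,\bigcup_\xi t_\xi)\in Q$.

For the two remaining requirements, fix $(r,t)\in Q$ with witness $p$.
Let $x<\kappa$. If $x\in\dom(t)$, then $R(t)\subseteq N_{t(x)}(x)$
already. Suppose $x\notin\dom(t)$. Consider the set of $p'\leq p$ for
which there are $r'\supseteq r$ in $S$ and $i<\lambda$ with
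$(p'\cup r',x,\kappa,i)\in j(Z)$. This set is in $V$ and is dense below
$p$. Choose such a $p'$ in $G$, with corresponding $r'$ and $i$.
Then $q'=(r',t\cup\{(x,i)\})$ is an extension of $(r,t)$ in $Q$, and
$A_{q'}\subseteq N_i(x)$. This proves Definition~\ref{def:system}(2).

Finally, we show that $R(t)$ is stationary. Let $p'\leq p$ and
$\eta<\kappa$. By \eqref{eq:witness}, the ordinal $y=\kappa$ and the
condition $u=p'\cup r$ witness in $N$ that
\[
 \exists y\in j(C)\setminus\eta\ \ \exists u\in j(\PP)\below p'\ \
 \forall x\in\dom(t)\quad(u,x,y,t(x))\in j(Z).
\]
The parameters $p',\eta,t$ are fixed by $j$. By elementarity, there are
$y\in C\setminus\eta$ and $u\leq p'$ in $\PP$ such that $u$ forces
$\dot c(x,y)=t(x)$ for all $x\in\dom(t)$. By genericity, $R(t)\cap C$ is
unbounded. The choice of $C$ now shows that $R(t)$ is stationary.
\end{proof}

\section{Common neighbors along a Cohen branch}\label{sec:cohen}

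\subsection{The extraction}

\begin{theorem}\label{thm:extraction}
Suppose $\kappa=\nu^+$, $\nu^{<\nu}=\nu$ and $\lambda<\nu$.
If $c:[\kappa]^2\to\lambda$ has a neighborhood system, then
$\Add(\nu,1)$ forces that there are $X,i$ satisfying \eqref{eq:cn} for $c$.
\end{theorem}
\begin{proof}
Write $W$ for the ground model. We first arrange anchors on a tree in
$W$, and then choose the vertices along a generic branch.

\smallskip
\emph{The tree.}
Apply Lemma~\ref{lem:one-color} with $\tau_j=\nu$ for all $j<\lambda$,
and let $q_0,i$ be the result. For $s\in{}^{<\nu}\nu$, we choose
conditions $b_s\leq r_s\leq q_0$ such that $s\subseteq t$ implies
$r_t\leq r_s$. Let $r_\varnothing=q_0$, and take lower bounds for the
$r_s$ at limit lengths. Given $r_s$, let $b_s$ and $L_s$ witness that
$r_s$ is $i$-good. The set $L_s$ is nonempty and has size at most $\nu$.
Enumerate it as $\{r_{s\concat\xi}:\xi<\nu\}$. Thus,
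\begin{equation}\label{eq:tree}
 \forall b\leq b_s\ \ \exists\xi<\nu\quad
 r_{s\concat\xi}\text{ is an $(i,\nu)$-anchor for }b.
\end{equation}

For $q\in Q$ and $x\in U_i(q)$, choose $\sigma(q,x)\leq q$ with
$A_{\sigma(q,x)}\subseteq N_i(x)$. For $x\notin U_i(q)$, let
$\sigma(q,x)=q$. We define conditions $b(F,s)\leq b_s$ for
$F\in[\kappa]^{<\nu}$ by recursion on the order type of $F$.
Let $b(\varnothing,s)=b_s$. For nonempty $F$, let $b(F,s)$ be a lower
bound of
\[
 \langle\sigma(b(F\cap x,s),x):x\in F\rangle.
\]
This sequence is decreasing. Indeed, if $x<y$ are in $F$, the definition
of $b(F\cap y,s)$ puts it below $\sigma(b(F\cap x,s),x)$.
By construction,
\begin{equation}\label{eq:neighbors}
 (\forall x\in F)\ x\in U_i(b(F\cap x,s))
 \quad\Longrightarrow\quad
 A_{b(F,s)}\subseteq\Gamma_i^\kappa(F).
\end{equation}
By \eqref{eq:tree}, each $F$ has a function $g_F:{}^{<\nu}\nu\to\nu$
such that
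\begin{equation}\label{eq:guess}
 r_{s\concat g_F(s)}\text{ is an $(i,\nu)$-anchor for }b(F,s)
 \qquad(s\in{}^{<\nu}\nu).
\end{equation}

\smallskip
\emph{The branch.}
The poset ${}^{<\nu}\nu$ is dense in $\Add(\nu,1)$. It has size $\nu$
and is ${<}\nu$-closed, so it preserves cardinals and adds no sequences
of ordinals of length less than $\nu$. Let $h:\nu\to\nu$ be generic for
it over $W$. For each $F$ and each $\zeta_*<\nu$, the sequences
$s\concat g_F(s)$ with $s$ of length at least $\zeta_*$ form a dense set
in $W$. Therefore, in $W[h]$,
\begin{equation}\label{eq:match}
 \forall F\in[\kappa]^{<\nu}\quad
 \{\zeta<\nu:h(\zeta)=g_F(h\res\zeta)\}\text{ is unbounded in }\nu.
\end{equation}

\smallskip
\emph{The vertices.}
Work in $W[h]$. Fix a sequence $\langle a_\alpha:\alpha<\kappa\rangle$
with $a_\alpha\in[\alpha]^{<\nu}$ in which every member of
$[\kappa]^{<\nu}$ occurs $\kappa$ times. We choose an increasing sequence
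of ordinals $x_\alpha<\kappa$, together with ordinals
$\zeta_\alpha<\nu$. Writing $X_\alpha=\{x_\beta:\beta<\alpha\}$ and
$F_\alpha=\{x_\beta:\beta\in a_\alpha\}$, we require the following.
\begin{enumerate}
\item $x_\alpha\in\Gamma_i^\kappa(F_\alpha)$.
\item $x_\alpha\in U_i(b(F,t))$ for all $F\in[X_\alpha]^{<\nu}$ and all
$t\in{}^{<\nu}\nu$ extending $h\res\zeta_\alpha$.
\end{enumerate}

Suppose the choices have been made below $\alpha$.
Since $|a_\alpha|<\nu$, \eqref{eq:match} gives $\zeta<\nu$ such that
$\zeta\geq\zeta_\beta$ for all $\beta\in a_\alpha$ and
$h(\zeta)=g_{F_\alpha}(h\res\zeta)$. Put $s=h\res\zeta$ and
$\zeta_\alpha=\zeta+1$. For $\beta\in a_\alpha$, the set
$F_\alpha\cap x_\beta$ is contained in $X_\beta$ and $s$ extends
$h\res\zeta_\beta$. So (2) at stage $\beta$ gives
$x_\beta\in U_i(b(F_\alpha\cap x_\beta,s))$. By \eqref{eq:neighbors},
\begin{equation}\label{eq:stage}
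 A_{b(F_\alpha,s)}\subseteq\Gamma_i^\kappa(F_\alpha).
\end{equation}

Choose $\gamma<\kappa$ with $X_\alpha\subseteq\gamma$, and let
\[
 D=\{b(F,t):F\in[\gamma]^{<\nu},\ \
            h\res\zeta_\alpha\subseteq t\in{}^{<\nu}\nu\}.
\]
This set belongs to $W$, because $h\res\zeta_\alpha$ does, and it has
size at most $\nu$ there. Its members lie below $r_{h\res\zeta_\alpha}$.
Since $h\res\zeta_\alpha=s\concat g_{F_\alpha}(s)$, \eqref{eq:guess}
shows that
\[
 A_{b(F_\alpha,s)}\cap\bigcap_{q\in D}U_i(q)
\]
is stationary in $W$. Let $x_\alpha$ be a member of this set above
$\gamma$. Then (1) follows from \eqref{eq:stage}, and (2) follows from
the definition of $D$.

Let $X=\{x_\alpha:\alpha<\kappa\}$. Each $F\in[X]^{<\nu}$ equals
$F_\alpha$ for $\kappa$ many $\alpha$. By (1), the corresponding vertices
$x_\alpha$ all belong to $\Gamma_i^X(F)$.
\end{proof}

\subsection{The model}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
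Let $G\times K\subseteq\PP\times\Add(\nu,\theta)$ be generic over $V$.
The product is ${<}\nu$-closed and $\kappa$-c.c., so $\kappa=\nu^+$ and
$\nu^{<\nu}=\nu$ in $V[G][K]$. Fix $\lambda<\nu$ and
$c:[\kappa]^2\to\lambda$ in this model. A nice name for $c$ involves at
most $\kappa$ Cohen coordinates. Hence there is $I\subseteq\theta$ in
$V$, of size $\kappa$, such that $c$ belongs to $W=V[G][K\res I]$.

We claim that $W$ is a $\PP$-generic extension of $V$. Identify $I$ with
$[\nu,\kappa)$. The pairs $(p,u)$ with $\dom(p)=\dom(u)$ are dense in
$\PP\times\Add(\nu,I)$. For each $\alpha\in[\nu,\kappa)$, fix a bijection
$\pi_\alpha:\alpha\times\nu\to\alpha$. Send such a pair to the condition
\[
 (\alpha,\xi)\longmapsto\pi_\alpha(p(\alpha,\xi),u(\alpha,\xi)).
\]
This is an isomorphism of the dense set with $\PP$, which proves the
claim.

By Lemma~\ref{lem:system}, $c$ has a neighborhood system in $W$.
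Since $\theta>\kappa$, there is a coordinate in $\theta\setminus I$.
It gives an $\Add(\nu,1)$-generic function $h$ over $W$.
By Theorem~\ref{thm:extraction}, some $X,i$ satisfy \eqref{eq:cn} in
$W[h]$. The model $V[G][K]$ has the same sets of ordinals of size less
than $\nu$, and $\kappa$ is a cardinal there. So $X,i$ still satisfy
\eqref{eq:cn}. This proves (1), and
Proposition~\ref{prop:two-edges}, applied in $V[G][K]$, gives (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiconsistency}]
Theorem~\ref{thm:main} with $\nu=\omega_1$ gives a model of (4), and
\[
 (4)\Longrightarrow(3)\Longrightarrow(2)\Longrightarrow(1)
 \Longrightarrow\omega_2\to_{\hc}(\omega_2)^2_\omega.
\]
The lower bound is due to Lambie-Hanson. The last relation implies that
$\square(\omega_2)$ fails \cite[Theorem~3.8]{LH}, and then $\omega_2$ is
weakly compact in $L$ \cite{Todorcevic}.
\end{proof}

\section{Three-edge paths in the collapse}\label{sec:three-edges}

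With countable branching, the set $L$ in \eqref{eq:good} is small enough
to be replaced by one condition. This gives a substitute for a frequent
sequence without any further forcing.

\begin{theorem}\label{thm:adjacent-hubs}
Suppose $\kappa=\nu^+$ and $\nu^{<\nu}=\nu$. Let $\lambda$ be an infinite
cardinal with $2^{<\lambda}<\nu$. If $c:[\kappa]^2\to\lambda$ has a
neighborhood system, then some $X,i$ satisfy \eqref{eq:hubs} and
\eqref{eq:adjacent-hubs}.
\end{theorem}
\begin{proof}
Note that $\lambda\leq2^{<\lambda}<\nu$.

\smallskip
\emph{The color.}
For $j<\lambda$, let $O_j$ be the set of conditions that are
$(j,\nu)$-anchors for at least one $b\in Q$. This set is downward closed.
By closure, choose $q_*$ such that for each $j<\lambda$, either
$q_*\in O_j$ or $O_j\cap(Q\below q_*)=\varnothing$.
Let $J=\{j<\lambda:q_*\in O_j\}$.

Relabel the colors by an ordinal less than $\nu$, so that $J$ becomes an
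initial segment of order type $|J|\leq\lambda$. Let $\tau_j=\omega$ for
$j\in J$, and let $\tau_j=\nu$ for the other colors.
Lemma~\ref{lem:one-color} gives $q_0\leq q_*$ and a color $i$ such that
every $q\leq q_0$ is $i$-good. If $i\notin J$, then \eqref{eq:good} for
$q_0$ would give a member of $O_i$ below $q_*$. Hence $i\in J$.
It follows that $\tau_i=\omega$, that
$|T_i|=\omega^{|i|}\leq2^{<\lambda}<\nu$, and that
\begin{equation}\label{eq:large-intersections}
 \bigcap_{q\in D}U_i(q)\text{ is stationary}
 \qquad(D\subseteq Q\below q_0,\ |D|\leq\nu).
\end{equation}

\smallskip
\emph{The sequence.}
We claim that below each $q\leq q_0$ there are $b,r$ such that $r$ is an
$(i,\omega)$-anchor for every $b'\leq b$. Let $b_*$ and $L$ witness that
$q$ is $i$-good. For $r\in L$, consider the set of conditions for which
$r$ is not an $(i,\omega)$-anchor. It is downward closed, and if the
claim fails, it is dense below $b_*$. Since $|L|<\nu$, some $b'\leq b_*$
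then lies in all these sets. This contradicts \eqref{eq:good}.

Let $r_0=q_0$. Use the claim to choose $b_n,r_{n+1}\leq r_n$ for
$n<\omega$, so that $r_{n+1}$ is an $(i,\omega)$-anchor for every
$b\leq b_n$. Define
\[
 X=\{x<\kappa:x\in U_i(b_m)\text{ for all but finitely many }m<\omega\}.
\]
If $b\leq b_n$ and $D\subseteq Q\below r_{n+1}$ is countable, then
\begin{equation}\label{eq:inside}
 A_b\cap X\cap\bigcap_{q\in D}U_i(q)\text{ is stationary}.
\end{equation}
To see this, apply the anchor property to $D\cup\{b_m:m>n\}$, which is a
countable subset of $Q\below r_{n+1}$.

\smallskip
\emph{The hubs.}
For $y\in X$ and all sufficiently large $m$, choose $q_y^m\leq b_m$ with
$A_{q_y^m}\subseteq N_i(y)$. Whenever $q_y^m$ is defined, we have
\begin{equation}\label{eq:is-hub}
 z\in U_i(q_y^m)\quad\Longrightarrow\quad
 \Gamma_i^X(\{y,z\})\text{ is stationary}.
\end{equation}
Indeed, some $b\leq q_y^m$ satisfies $A_b\subseteq N_i(y)\cap N_i(z)$,
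and $A_b\cap X$ is stationary by \eqref{eq:inside}.

To prove \eqref{eq:adjacent-hubs}, let $x\in X$ and let $F\subseteq X$ be
countable. Fix $n$ such that $q_x^n$ is defined. For each $y\in F$,
choose $m(y)>n$ such that $q_y^{m(y)}$ is defined. These conditions lie
below $r_{n+1}$, so \eqref{eq:inside} shows that
\[
 A_{q_x^n}\cap X\cap\bigcap_{y\in F}U_i(q_y^{m(y)})
\]
is stationary. By \eqref{eq:is-hub}, it is contained in
$N_i(x)\cap H_i^X(F)$.

To prove \eqref{eq:hubs}, let $F\subseteq X$ have size at most $\nu$.
For each $y\in F$, choose $m(y)$ such that $q_y^{m(y)}$ is defined.
By \eqref{eq:large-intersections}, the set
\[
 \bigcap_{m<\omega}U_i(b_m)\cap\bigcap_{y\in F}U_i(q_y^{m(y)})
\]
is stationary. It is contained in $X$, and hence in $H_i^X(F)$ by
\eqref{eq:is-hub}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Lemma~\ref{lem:system} gives a neighborhood system for $c$ in the
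extension. Apply Theorem~\ref{thm:adjacent-hubs} and then
Proposition~\ref{prop:three-edges}.
\end{proof}

\section{Questions}\label{sec:questions}

\begin{question}\label{ques:collapse}
Let $\kappa$ be weakly compact. Does $\Coll(\omega_1,{<}\kappa)$ force
$\omega_2\to_{\hc,<3}(\omega_2)^2_\omega$? Is this relation consistent
with $2^{\omega_1}=\omega_2$ relative to a weakly compact cardinal?
\end{question}

The proof of Theorem~\ref{thm:extraction} needs a function $h$ that
satisfies \eqref{eq:match} for a given family of $\kappa$ functions
$g_F$. If $2^\nu=\kappa$, there are families of that size for which no
such $h$ exists. By contrast, Theorem~\ref{thm:collapse} over $L$ gives
the ${<}4$-edge relation at $\omega_2$ together with $\mathsf{GCH}$.

\begin{question}[Li {\cite[Question~9.1]{Li}}]\label{ques:stationary}
How strong is $\SFCN_\omega(\omega_2)$? In particular, does a weakly
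compact cardinal suffice for its consistency?
\end{question}

Our vertices $x_\alpha$ are chosen above a bound for the earlier ones,
so the construction does not make $X$ stationary.
Proposition~\ref{prop:two-edges} gives stationarity only for the indices
of the common neighbors in the increasing enumeration of a suitable
subset of $X$.

\begin{question}\label{ques:arithmetic}
Does Theorem~\ref{thm:collapse} hold for every infinite $\lambda<\nu$,
without the assumption $2^{<\lambda}<\nu$?
\end{question}

\end{document}
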